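\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\x}{\bm{x}}
\newcommand{\xin}{\bm{x}_{\mathrm{in}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dto}{\overset{d}{\rightarrow}}
\newcommand{\pto}{\overset{p}{\rightarrow}}
\allowdisplaybreaks

\begin{document}

\title{Model-Free Inference for General Covariate-Adaptive Randomization Procedures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Covariate-adaptive randomization changes the distribution of the usual test statistics. Ma, Qin, Li and Hu (2020) described the change for general procedures under a linear model, and corrected the test one procedure at a time. We remove the model and give a single correction. It is asymptotically exact, and attains the semiparametric efficiency bound, under every procedure with a limiting allocation ratio for which the difference in means is always $\sqrt n$-consistent. It does not use the assignment rule. The covariate distribution is arbitrary, and the outcomes need only finite variances. The rate $\sqrt n$ is sharp: if it is relaxed by any unbounded factor, no test that ignores the assignment rule can keep both its level and its local power. We also find the limit of the traditional test. Under Atkinson's $D_A$-biased coin design this test never exceeds its level asymptotically. Under Pocock and Simon's minimization with two independent factors, its type I error can be arbitrarily close to one, even after adjustment for both factors.

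\medskip
\textbf{Keywords:} Covariate balance; Minimization; Model misspecification; Semiparametric efficiency; Type I error.
\end{abstract}

\section{Introduction}

Comparative experiments often use covariate-adaptive randomization (CAR) to make the treatment groups alike. Each assignment then depends on the covariates and on the other assignments, and this dependence affects every test computed afterwards. This article shows that one test, which does not use the assignment rule, is asymptotically exact and efficient whenever the procedure balances functions of the covariates at the usual $\sqrt n$ rate.

The procedures in use differ widely. Stratified blocks and the minimization method of Pocock and Simon (1975) work with discrete factors. Continuous covariates can be balanced by the $D_A$-biased coin design ($D_A$-BCD) of Atkinson (1982), rerandomization (RR; Morgan and Rubin, 2012), pairwise sequential randomization (PSR; Qin et al., 2016), the feature-based biased coins of Ma et al.\ (2024), or the Gram--Schmidt walk (Harshaw et al., 2024).

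Ma, Qin, Li and Hu (2020) gave a common theory for such procedures. They assumed a linear outcome model with a constant treatment effect, independent covariates and errors independent of the covariates. Their main result is that the least squares test statistic converges to a normal variable plus a multiple of the limiting imbalance of the omitted covariates. Their corrected test estimates this law, so it needs both the model and the limiting imbalance of the particular procedure. For logistic outcomes they anticipated that the traditional test is conservative, and left open its correction and its distribution under alternatives.

Later work has removed the model for particular classes of procedures. When assignment depends on finitely many strata, there are adjusted estimators whose limit is the same for all procedures (Ye et al., 2022, 2023; Bannick et al., 2025), and the efficiency bound can be attained (Rafi, 2023). Efficient inference is also available under RR (Wang and Li, 2024) and fine stratification (Bai et al., 2023). For feature-based biased coins, Ma et al.\ (2024) and Zhang (2023) prove asymptotic normality by Markov chain methods, and Zhang (2023) gives tests with the correct size under misspecification. Zhao and Hu (2026) study a partially linear model under these coins and propose a bootstrap correction; see also Seya et al.\ (2026). The estimators behind these corrections are efficient only when the design or the working model captures the relevant regression function. Zhang (2026) and Tao and Zhang (2026) change the design to obtain an explicit variance. Each of these results uses the structure of its procedures. We know of no model-free result that assumes only a rate of balance.

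We make three contributions. First, we prove such a result (Theorem~\ref{thm:main}). The estimator has the familiar augmented form (Tsiatis et al., 2008). What is new is that it works without strata, a Markov structure, a limit law for the imbalance, sample splitting or any smoothness of the regression functions. Second, we show that the required rate of balance cannot be weakened (Theorem~\ref{thm:sharp}). Third, we examine the anticipated conservativeness of the traditional test. It holds under $D_A$-BCD (Theorem~\ref{thm:da}) and fails by an unbounded factor under minimization (Theorem~\ref{thm:ps}). Variance inflation under minimization was observed in simulations by Zhao et al.\ (2024), and Zhao and Hu (2026) proved inflation for a coin that balances one continuous feature. To our knowledge, Theorem~\ref{thm:ps} is the first proof for minimization itself.

Section~\ref{sec:frame} sets out the framework and Section~\ref{sec:general} the general results. Section~\ref{sec:several} treats specific procedures. Section~\ref{sec:limit} proves sharpness, Section~\ref{sec:logit} covers logistic regression, and Section~\ref{sec:conc} concludes. The longer proofs are in the supplementary materials at the end.

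\section{General Framework}\label{sec:frame}

Let $O_i=(\x_i,U_i)$, $i=1,\dots,n$, be independent copies of $O=(\x,U)$. The covariate $\x\in\mathbb R^p$ is observed and has an arbitrary distribution $P$. The variable $U$ is unobserved. The potential outcomes $Y_n(1)$ and $Y_n(2)$ are square-integrable functions of $O$. To include local alternatives we let them depend on $n$, and assume that
\[
\E\{Y_n(a)-Y(a)\}^2\to0,\qquad a=1,2,
\]
for some $Y(1),Y(2)$. A fixed distribution is the case $Y_n(a)=Y(a)$. Put
\[
m_a(\x)=\E[Y(a)\mid\x],\qquad \epsilon(a)=Y(a)-m_a(\x),\qquad d=m_1-m_2 .
\]

Let $T_i=1$ if unit $i$ receives treatment 1 and $T_i=0$ if it receives treatment 2. Write $W_i=2T_i-1$, and let $Y_i$ be the observed outcome. A CAR procedure is any rule, possibly changing with $n$, under which $\bm T=(T_1,\dots,T_n)^\top$ is independent of $(U_1,\dots,U_n)$ given $\mathbf X=(\x_1,\dots,\x_n)$. With $\tau_n=\E[Y_n(1)-Y_n(2)]$, we test
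\[
H_0:\tau_n=0\quad\text{versus}\quad H_1:\tau_n\ne0 .
\]

Let $n_a$ be the size of group $a$. For a function $h$ of $O$, write $A_ah$ for its average over group $a$ (zero if the group is empty) and $A_0h$ for its average over all units. Define the imbalance and the sampling error of $h$ by
\[
\xi_n(h)=\tfrac12\sqrt n\,(A_1h-A_2h),\qquad G_n(h)=\sqrt n\,(A_0h-\E h).
\]
We write $\|h\|_2=(\E\|h\|^2)^{1/2}$.

The \emph{traditional test} regresses $Y$ on $T$, $1-T$ and $\xin$ by least squares. Here $\xin$ is a fixed, possibly empty, vector of square-integrable functions of $\x$ with a nonsingular covariance matrix. Let $\hat\tau$ be the difference of the first two coefficients and $S$ its usual $t$-statistic. The test rejects when $|S|>z_{1-\alpha/2}$.

The \emph{corrected test} uses the reproducing kernel Hilbert space $\cH$ of the kernel $k(\x,\x')=\exp(-\|\x-\x'\|^2/b^2)$, for any fixed $b>0$. Take any constants $\lambda_n\to0$ with $\sqrt n\lambda_n\to\infty$. Let $\bar Y_a=A_aY$, and fit in each group the ridge regression
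\[
\hat f_a=\mathop{\arg\min}_{f\in\cH}\ \Big[A_a\{Y-\bar Y_a-f(\x)\}^2+\lambda_n\|f\|_{\cH}^2\Big].
\]
This requires solving one $n_a\times n_a$ linear system. Set
\begin{gather*}
\tilde\mu_a=\bar Y_a-(A_a-A_0)\hat f_a,\qquad \tilde\tau=\tilde\mu_1-\tilde\mu_2,\\
\tilde V=\sum_{a=1}^2\frac n{n_a}A_a(Y-\bar Y_a-\hat f_a)^2+A_0(\hat f_1-\hat f_2)^2,
\qquad \tilde S=\frac{\sqrt n\,\tilde\tau}{\tilde V^{1/2}} .
\end{gather*}
The test rejects when $|\tilde S|>z_{1-\alpha/2}$.

\section{General Properties}\label{sec:general}

Two assumptions are placed on the procedure.

\begin{assumption}[Global balance]\label{a1}
$n_1/n\pto\pi$ for some $\pi\in(0,1)$.
\end{assumption}

\begin{assumption}[Covariate balance]\label{a2}
$\xi_n(g)=O_P(1)$ for each fixed $g\in L^2(P)$.
\end{assumption}

Ma et al.\ (2020) take $\pi=1/2$ and require the imbalance to converge in law for linear $g$. Assumption~\ref{a2} concerns all $g$, but asks for no limit and no uniformity in $g$. Once the linear model is dropped, all $g$ have to be considered. Indeed, if $Y_n(1)=Y_n(2)=g(\x)$, the difference in means equals $2\xi_n(g)/\sqrt n$. Together with Theorem~\ref{thm:main}(i), this shows that under Assumption~\ref{a1}, \emph{Assumption~\ref{a2} holds if and only if the difference in means is $\sqrt n$-consistent for all square-integrable outcomes.}

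The key observation is that Assumption~\ref{a2} implies a uniform, infinite-dimensional version of itself.

\begin{lemma}\label{lem:unif}
Let Assumptions~\ref{a1} and~\ref{a2} hold. Let $h_n$ be nonrandom square-integrable functions of $O$ with values in a separable Hilbert space. Then, for $a=1,2$, each of
\[
\xi_n(h_n),\qquad \sqrt n\,(A_a-A_0)h_n,\qquad \sqrt n\,(A_ah_n-\E h_n)
\]
has norm $O_P(\|h_n\|_2)$.
\end{lemma}

Write $\pi_1=\pi$ and $\pi_2=1-\pi$, and define
\begin{align*}
V&=\frac{\E\epsilon(1)^2}{\pi_1}+\frac{\E\epsilon(2)^2}{\pi_2}+\Var(d),
&\bm\beta&=\Var(\xin)^{-1}\Cov(\xin,\pi_1m_1+\pi_2m_2),\\
r&=\pi_2m_1+\pi_1m_2-\bm\beta^\top\xin,
&\sigma_w^2&=\sum_{a=1}^2\pi_a\Var\{Y(a)-\bm\beta^\top\xin\}.
\end{align*}
Our main result describes both tests.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{a1} and~\ref{a2} hold, and put
$N_n=\sqrt n\{A_1\epsilon(1)-A_2\epsilon(2)\}+G_n(d)$. Then $N_n\dto N(0,V)$, and the following hold.
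\begin{enumerate}
\item[(i)] The least squares estimator satisfies
\[
\sqrt n(\hat\tau-\tau_n)=N_n+2\xi_n(r)+o_P(1),
\]
and $n$ times its model-based variance estimate converges in probability to $\sigma_w^2/(\pi_1\pi_2)$.
\item[(ii)] The corrected estimator satisfies
\[
\sqrt n(\tilde\tau-\tau_n)=N_n+o_P(1),\qquad \tilde V\pto V .
\]
In particular, if $V>0$ and $\sqrt n\tau_n\to\delta$, then $\tilde S\dto N(\delta/\sqrt V,1)$.
\end{enumerate}
\end{theorem}

Thus, when $V>0$, the corrected test has limiting size $\alpha$, and the interval $\tilde\tau\pm z_{1-\alpha/2}(\tilde V/n)^{1/2}$ has limiting coverage $1-\alpha$. The number $V$ is the semiparametric efficiency bound of Hahn (1998) for assignment probability $\pi$. Part (ii) holds even when $\xi_n(r)$ has no limiting distribution. When it has one, part (i) gives the law of the traditional statistic.

\begin{corollary}\label{cor:S}
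Let Assumptions~\ref{a1} and~\ref{a2} hold with $\pi=1/2$, and let $\sigma_w>0$ and $\sqrt n\tau_n\to\delta$. Suppose that $(\xi_n(r),G_n(d))$ converges in law to a pair $(\xi(r),G)$ of independent variables. Then
\[
S\dto\frac{\sqrt V Z+2\xi(r)+\delta}{2\sigma_w},\qquad 4\sigma_w^2=V+4\Var(r),
\]
where $Z$ is standard normal and independent of $\xi(r)$.
\end{corollary}

In the linear model of Ma et al.\ (2020), $d$ is constant, $V=4\sigma_\epsilon^2$, and $r$ is the omitted part $\bm\beta_{\rm ex}^\top\x_{\rm ex}$ up to a constant. The limit becomes $(\sigma_\epsilon Z+\bm\beta_{\rm ex}^\top\bm\xi_{\rm ex}+\delta/2)/\sigma_w$, which is the conclusion of their Theorem~3.3.

\section{Properties of Several CAR Procedures}\label{sec:several}

When both groups are nonempty, $\xi_n(g)=n^{3/2}(2n_1n_2)^{-1}\sum_i(T_i-n_1/n)\{g(\x_i)-\E g\}$. Under Assumption~\ref{a1} this gives
\begin{equation}\label{eq:xi}
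\xi_n(g)=\frac{1+o_P(1)}{2\pi_1\pi_2\sqrt n}\sum_{i=1}^n(T_i-\pi)\{g(\x_i)-\E g\}+o_P(1).
\end{equation}
Both assumptions therefore follow from the single condition
\begin{equation}\label{eq:B}
\sum_{i=1}^n(T_i-\pi)g(\x_i)=O_P(\sqrt n)\quad\text{for each }g\in L^2(P).
\end{equation}
In Sections~\ref{sec:rr} and~\ref{sec:da} we assume that $\x$ has a finite nonsingular covariance matrix $\bm\Sigma$, and write $\Pi g$ for the $L^2(P)$ projection of $g$ on the affine functions of $\x$.

\subsection{Complete Randomization, Blocks and Related Designs}

By the conditional Markov inequality, \eqref{eq:B} holds whenever
\begin{equation}\label{eq:eig}
\lambda_{\max}\big(\E[(\bm T-\pi\bm1)(\bm T-\pi\bm1)^\top\mid\mathbf X]\big)=O_P(1).
\end{equation}
Suppose that the units are divided, by any rule based on $\mathbf X$, into blocks of size at most $B$. If the blocks are randomized independently and each unit is treated with probability $\pi$, the eigenvalue is at most $B/4$. This covers complete randomization (CR), permuted blocks within any number of strata, and matched pairs. Condition \eqref{eq:eig} also holds for the Gram--Schmidt walk with a fixed robustness parameter $\varphi>0$, under which $(W_1,\dots,W_n)$ has mean zero and covariance at most $\varphi^{-1}\mathbf I$ (Harshaw et al., 2024).

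Under CR with $\pi=1/2$, Corollary~\ref{cor:S} applies with $\xi(r)\sim N(0,\Var r)$, and the traditional test has limiting size $\alpha$.

\subsection{Rerandomization}\label{sec:rr}

RR conditions CR, with $\pi=1/2$, on the Mahalanobis distance between the group means being less than a fixed $c_0>0$. Under CR this distance is $\|\bm\Sigma^{-1/2}\xi_n(\x)\|^2+o_P(1)$. For almost every covariate sequence, the Lindeberg theorem applies to $(\xi_n(g),\xi_n(\x))$ under CR. The conditional acceptance probability thus tends to $\Pb(\chi^2_p<c_0)>0$. The eigenvalue in \eqref{eq:eig} is at most its reciprocal, so both assumptions hold. Moreover, given the covariates, $\xi_n(g)$ converges in law under RR to
\[
\{\Var(g-\Pi g)\}^{1/2}Z'+\{\Var(\Pi g)\}^{1/2}L .
\]
Here $Z'$ is standard normal, and $L$ is independently distributed as the first coordinate of $\bm D\sim N(\bm0,\mathbf I_p)$ given $\|\bm D\|^2<c_0$. This limit does not depend on the covariate sequence, so Corollary~\ref{cor:S} applies. It is the law found by Li et al.\ (2018).

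\subsection{Pairwise Sequential Randomization and Other Biased Coins}\label{sec:coin}

Given a feature map $\bm\phi$, let $\Lambda_n=\sum_{i\le n}W_i\bm\phi(\x_i)$. The biased coin with parameter $\rho\in(1/2,1)$ favors the assignment that makes $\|\Lambda_{n+1}\|$ smaller:
\begin{equation}\label{eq:coin}
\E[W_{n+1}\mid\text{past},\x_{n+1}]=-(2\rho-1)\sgn\langle\Lambda_n,\bm\phi(\x_{n+1})\rangle,\qquad \sgn0=0 .
\end{equation}
We use the following case of Zhang (2023, Theorem~2.2). Suppose that $\E\|\bm\phi\|^3<\infty$ and $\bm\phi=(\bm\phi',\bm\phi'')$, where $\bm\phi'$ takes finitely many rational values and $\bm\phi''$ has a Lebesgue density given $\bm\phi'$. Either part may be absent. Then $n^{-1/2}\sum_iW_ig(\x_i)$ is asymptotically normal for every $g\in L^2(P)$. Hence \eqref{eq:B} holds.

Minimization with equal weights on the squared marginal imbalances is the case in which $\bm\phi$ lists the indicators of the factor levels. PSR with a fixed matrix $\bm\Sigma$ in the Mahalanobis distance is rule \eqref{eq:coin} applied to successive pairs, with feature $\bm\Sigma^{-1/2}(\x-\x')$. Applying the cited result to $g(\x)-g(\x')$ gives \eqref{eq:B} for PSR when $\x$ has a density and three moments. The limiting variances under these procedures have no known closed form in general. The corrected test does not need them.

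\subsection{Atkinson's $D_A$-Biased Coin Design}\label{sec:da}

Let $\bm f_i=(1,\x_i^\top)^\top$, $\mathbf Q_n=\sum_{i\le n}\bm f_i\bm f_i^\top$ and $\bm b_n=\sum_{i\le n}W_i\bm f_i$. Unit $n+1$ receives treatment 1 with probability $(1-u)^2/\{(1-u)^2+(1+u)^2\}$, where $u=\bm f_{n+1}^\top\mathbf Q_n^{-1}\bm b_n$. We take $u=0$ while $\mathbf Q_n$ is singular.

\begin{theorem}\label{thm:da}
Under $D_A$-BCD, Assumptions~\ref{a1} and~\ref{a2} hold with $\pi=1/2$. For all $g,d\in L^2(P)$, the pair $(\xi_n(g),G_n(d))$ converges to independent centered normal variables, and
\[
\Var\xi(g)=\Var(g-\Pi g)+\tfrac15\Var(\Pi g).
\]
Consequently, if $\sigma_w>0$ and $\sqrt n\tau_n\to\delta$, then
\[
S\dto N\Big(\frac{\delta}{2\sigma_w},\ 1-\frac{4\Var(\Pi r)}{5\sigma_w^2}\Big).
\]
\end{theorem}

The factor $1/5$ for linear $g$ is due to Smith (1984). The theorem shows that the nonlinear part of $g$ behaves as it does under CR. The limiting size of the traditional test is therefore at most $\alpha$, whatever the outcome distribution.

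\subsection{Pocock and Simon's Minimization}\label{sec:ps}

Minimization behaves differently. Let $\x=(X_1,X_2)$ consist of independent factors $X_1\in\{0,1\}$ and $X_2\in\{0,1,2\}$, with
\[
\Pb(X_1=1)=p_1,\qquad \Pb(X_2=1)=(1-\kappa)p_2,\qquad \Pb(X_2=2)=\kappa .
\]
For small $\kappa$, level 2 of the second factor is rare, like a small center in a multicenter trial. Units are assigned by \eqref{eq:coin}, with $\bm\phi$ the vector of the five level indicators. Define the interaction contrast
\[
I(g)=g(0,0)-g(0,1)-g(1,0)+g(1,1).
\]

\begin{theorem}\label{thm:ps}
There is a set $\mathcal N\subset(1/2,1)$, with no accumulation point in $(1/2,1]$, such that the following holds for every $\rho\in(1/2,1)\setminus\mathcal N$ and Lebesgue-almost every $(p_1,p_2)\in(0,1)^2$.

Let $Y_n(1)=Y_n(2)=Y$. Suppose that the law of $Y$ given $\x$ does not depend on $\kappa$, has finite variance, and has a mean $m$ with $I(m)\ne0$. Let $\xin$ be empty or consist of functions of one factor each. Then $S\dto N(0,s^2(\kappa))$ with $\liminf_{\kappa\to0}\kappa s^2(\kappa)>0$. In particular,
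\[
\lim_{\kappa\to0}\ \lim_{n\to\infty}\Pb(|S|>z_{1-\alpha/2})=1 .
\]
\end{theorem}

The theorem covers both the two-sample $t$-test and the analysis of covariance with all main effects. Between two arrivals at the rare level, the imbalance on that level is frozen. If it equals one, the other four marginal imbalances cannot all vanish. The coin then favors one treatment in strata $(0,0)$ and $(1,1)$, and the other treatment in $(0,1)$ and $(1,0)$. The margins stay balanced while the imbalance of the interaction grows linearly for about $1/\kappa$ steps. This resembles the shift found under unequal allocation by Liu et al.\ (2025) and Fang and Ma (2026). Here it arises temporarily under equal allocation.

\section{Limits of the Correction}\label{sec:limit}

The same corrected test is valid for all the procedures above. One may ask whether another test could serve a class of procedures with slower balance. The next theorem says that it cannot, even for one covariate and binary outcomes.

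Let $\x$ be uniform on $[0,1]$. Write $\E_\delta$ for expectation under CR with $\pi=1/2$, when $Y_n(1)$ and $Y_n(2)$ are independent of $\x$ and are Bernoulli with means $(1+\delta/\sqrt n)/2$ and $(1-\delta/\sqrt n)/2$.

\begin{theorem}\label{thm:sharp}
Let $\ell_n\to\infty$, and let $\psi_n\in[0,1]$ be tests based on $(\x_i,T_i,Y_i)_{i\le n}$. Suppose that $\limsup_n\E\psi_n\le\alpha$ for all binary outcomes $Y_n(1)=Y_n(2)$ as in Section~\ref{sec:frame}, and all procedures for which
\[
\Pb(T_i=1\mid\mathbf X)=\tfrac12,\qquad n_1/n\pto\tfrac12,\qquad \xi_n(g)=O_P(\ell_n)\ \text{ for each }g\in L^2(P).
\]
Then $\limsup_n\frac12(\E_\delta\psi_n+\E_{-\delta}\psi_n)\le\alpha$ for every $\delta$.
\end{theorem}

For bounded $\ell_n$, the corrected test keeps its level whenever $V>0$, and its limiting power against these alternatives tends to one as $|\delta|\to\infty$. Beyond the rate in Assumption~\ref{a2}, the analyst needs further information, such as the assignment rule or a fixed set of strata on which it depends.

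\section{Extension to Logistic Regression Models}\label{sec:logit}

Let $h(t)=e^t/(1+e^t)$, let $U$ be uniform on $[0,1]$ and independent of $\x$, and put
\[
Y_n(1)=1\{U\le h(\mu+\gamma/\sqrt n+\bm\beta_0^\top\x)\},\qquad
Y_n(2)=1\{U\le h(\mu+\bm\beta_0^\top\x)\}.
\]
This is the logistic model under a local alternative, and it fits the framework of Section~\ref{sec:frame}. Let $\pi=1/2$, $m=h(\mu+\bm\beta_0^\top\x)$ and $\omega^2=\E[m(1-m)]$. Then $d=0$, $V=4\omega^2$ and $\delta=\gamma\omega^2$. The Wald statistic of the unadjusted logistic model is
\[
S_L=\frac{h^{-1}(\bar Y_1)-h^{-1}(\bar Y_2)}{[\sum_a\{n_a\bar Y_a(1-\bar Y_a)\}^{-1}]^{1/2}} .
\]

\begin{corollary}\label{cor:logit}
Under Assumptions~\ref{a1} and~\ref{a2}, $\tilde S\dto N(\gamma\omega/2,1)$. If also $\xi_n(m)\dto\xi(m)$, then
\[
S_L\dto\frac{\omega Z+\xi(m)+\gamma\omega^2/2}{\{\E m\,(1-\E m)\}^{1/2}},
\]
where $Z$ is standard normal and independent of $\xi(m)$.
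\end{corollary}

To see this, note that $\bar Y_a\pto\E m$ and $\bar Y_1-\bar Y_2=O_P(n^{-1/2})$. The mean value theorem gives $S_L=S+o_P(1)$ with $\xin$ empty, and Theorem~\ref{thm:main} and Corollary~\ref{cor:S} apply.

The corollary gives, for general procedures, the correction and the alternative distribution that Ma et al.\ (2020, Section~8) asked for. See Li et al.\ (2020) for earlier results on unadjusted tests in generalized linear models. Under $D_A$-BCD, Theorem~\ref{thm:da} makes $\xi(m)$ explicit and shows that the limiting size of the Wald test is at most $\alpha$. Under minimization, take $\mu=\gamma=0$ and $\bm\beta_0=(1,1)^\top$ in Section~\ref{sec:ps}. Then $I(m)=h(0)-2h(1)+h(2)<0$ by concavity, so the size of the Wald test can be arbitrarily close to one.

\section{Conclusion}\label{sec:conc}

Balance at the $\sqrt n$ rate is enough for exact and efficient large-sample inference, with no model for the outcomes and no knowledge of the assignment rule. It is not enough to make the traditional test conservative, as minimization shows.

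The results are asymptotic, with $p$ fixed, and we report no numerical study. Theorem~\ref{thm:main} gives no rate of convergence, and the choice of $b$ and $\lambda_n$ will matter in small trials. The corrected test also requires that the covariates used in randomization be recorded. In Theorem~\ref{thm:ps} the sample size grows first, so it does not measure the inflation in a trial of a given size. We have not determined whether $\mathcal N$ is empty, nor verified Assumption~\ref{a2} for PSR with an estimated covariance matrix.

\appendix
\section{Supplementary Materials: Proofs}

Since $nA_0=n_1A_1+n_2A_2$, we have
\begin{equation}\label{eq:id}
\sqrt n(A_1-A_0)h=\frac{2n_2}n\xi_n(h),\qquad \sqrt n(A_2-A_0)h=-\frac{2n_1}n\xi_n(h).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:unif}}

The proof combines two classical devices: the category argument of the uniform boundedness principle, and randomization in the manner of Marcinkiewicz and Zygmund. Fix $\eta\in(0,1)$.

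\emph{Step 1: real functions of $\x$.} For $j\ge1$ let
\[
F_j=\{g\in L^2(P):\ \Pb(|\xi_n(g)|>j)\le\eta/2\text{ for all }n\}.
\]
These sets cover $L^2(P)$ by Assumption~\ref{a2}. If $g_l\to g$ in $L^2(P)$, then $\xi_n(g_l)\pto\xi_n(g)$ for fixed $n$, so $\Pb(|\xi_n(g)|>j)\le\liminf_l\Pb(|\xi_n(g_l)|>j)$. Hence each $F_j$ is closed. By Baire's theorem, some $F_j$ contains a closed ball, with center $g_0$ and radius $t>0$ say. For $\|g\|_2\le1$, write $t\xi_n(g)=\xi_n(g_0+tg)-\xi_n(g_0)$. With $C=2j/t$ we obtain
\begin{equation}\label{eq:baire}
\Pb(|\xi_n(g)|>C\|g\|_2)\le\eta\quad\text{for all $n$ and all }g\in L^2(P).
\end{equation}

\emph{Step 2: vector functions of $\x$.} Let $g$ take values in $\mathbb R^K$, with $\|g\|_2\le1$. Let $\bm\zeta\sim N(\bm0,\mathbf I_K)$ be independent of the data. Given the data, $\xi_n(\bm\zeta^\top g)=\bm\zeta^\top\xi_n(g)$ is $N(0,\|\xi_n(g)\|^2)$. Its absolute value is thus at least $\|\xi_n(g)\|$ with probability greater than $0.3$. Also, $\int(\bm\zeta^\top g)^2dP$ has mean at most one. Applying \eqref{eq:baire} given $\bm\zeta$, and then Markov's inequality,
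\[
0.3\,\Pb\Big(\|\xi_n(g)\|>\frac C{\sqrt\eta}\Big)
\le\Pb\Big(|\xi_n(\bm\zeta^\top g)|>\frac C{\sqrt\eta}\Big)
\le\eta+\Pb\Big(\int(\bm\zeta^\top g)^2dP>\frac1\eta\Big)\le2\eta .
\]
The bound does not depend on $K$. It extends to Hilbert-valued $g$ by projecting on the first $K$ basis vectors and letting $K\to\infty$.

\emph{Step 3: functions of $O$.} Let $g_n=\E[h_n\mid\x]$. Step 2 gives $\|\xi_n(g_n)\|=O_P(\|h_n\|_2)$. Given $(\mathbf X,\bm T)$, the variables $h_n(O_i)-g_n(\x_i)$ are independent and centered. Hence
\[
\E\big[\|\xi_n(h_n-g_n)\|^2\mid\mathbf X,\bm T\big]\le\frac{n^2}{\min(n_1,n_2)^2}\,A_0\E[\|h_n\|^2\mid\x]=O_P(\|h_n\|_2^2).
\]
This proves the first bound. The other two follow from \eqref{eq:id} and $\E\|G_n(h_n)\|^2\le\|h_n\|_2^2$. \qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:S}}

We work on the event $n_1n_2>0$, whose probability tends to one. First note that
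\begin{equation}\label{eq:lln}
A_ah_n\pto\E h\quad\text{whenever }\E|h_n-h|\to0 .
\end{equation}
For a fixed bounded function $h'$ this follows from Lemma~\ref{lem:unif}. In general, use $|A_a(h_n-h')|\le(n/n_a)A_0|h_n-h'|$ with $h'$ bounded and close to $h$ in $L^1$.

\emph{The limit of $N_n$.} Let $E_n=\sqrt n\{A_1\epsilon(1)-A_2\epsilon(2)\}$. Given $(\mathbf X,\bm T)$, this is a sum of independent centered variables. Its conditional variance is $\sum_a(n/n_a)A_a\E[\epsilon(a)^2\mid\x]$, which tends in probability to $V_0=V-\Var(d)$ by \eqref{eq:lln}. On the event $\max_an/n_a\le K$, the conditional Lindeberg sum at level $\eta$ is at most
\[
K^2\sum_aA_0\E\big[\epsilon(a)^21\{K|\epsilon(a)|>\eta\sqrt n\}\mid\x\big],
\]
whose mean tends to zero. Therefore
\begin{equation}\label{eq:cf}
\E[e^{itE_n}\mid\mathbf X,\bm T]\pto e^{-t^2V_0/2}.
\end{equation}
Since $G_n(d)$ is a function of $\mathbf X$ and tends in law to $N(0,\Var d)$, we get $N_n\dto N(0,V)$.

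\emph{Part (i).} The least squares slope $\hat{\bm\beta}$ and the residual variance are continuous functions of $n_1/n$ and the first two moments within the groups. By \eqref{eq:lln} they converge to $\bm\beta$ and $\sigma_w^2$. The model-based variance of $\hat\tau$, multiplied by $n$, equals the residual variance times
\[
n/n_1+n/n_2+\bm\Delta^\top\hat{\bm\Sigma}^{-1}\bm\Delta .
\]
Here $\bm\Delta=(A_1-A_2)\xin\pto\bm0$, and $\hat{\bm\Sigma}\pto\Var(\xin)$ is the pooled within-group covariance matrix with divisor $n$. This proves the claim about the variance.

Next, $\hat\tau=(A_1-A_2)(Y-\hat{\bm\beta}^\top\xin)$ and $(\hat{\bm\beta}-\bm\beta)^\top\xi_n(\xin)=o_P(1)$. Lemma~\ref{lem:unif} applied to $Y_n(a)-Y(a)$ gives
\begin{equation}\label{eq:local}
\sqrt n\{\bar Y_a-\E Y_n(a)\}=\sqrt nA_a\epsilon(a)+G_n(m_a)+\sqrt n(A_a-A_0)m_a+o_P(1).
\end{equation}
Subtracting the two groups and using \eqref{eq:id},
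\[
\sqrt n(\hat\tau-\tau_n)=N_n+\frac{2n_2}n\xi_n(m_1)+\frac{2n_1}n\xi_n(m_2)-2\xi_n(\bm\beta^\top\xin)+o_P(1).
\]
By the two assumptions, the right side is $N_n+2\xi_n(r)+o_P(1)$.

\emph{Part (ii).} Write $k_{\x}=k(\x,\cdot)$. Then $\|k_{\x}\|_{\cH}=1$ and $f(\x)=\langle f,k_{\x}\rangle$, so $\sup|f|\le\|f\|_{\cH}$. The space $\cH$ is separable, and it is dense in $L^2(P)$ for every $P$ (Steinwart and Christmann, 2008, Theorem~4.63).

Fix $a$. Put $Y_n^\circ=Y_n(a)-\E Y_n(a)$, $m_n^\circ=\E[Y_n^\circ\mid\x]$ and $m^\circ=m_a-\E m_a$, so that $\|m_n^\circ-m^\circ\|_2\to0$. Let $f_n$ be the nonrandom minimizer over $\cH$ of $\E\{Y_n^\circ-f(\x)\}^2+\lambda_n\|f\|_{\cH}^2$. For each $f\in\cH$,
\[
\|m_n^\circ-f_n\|_2^2\le\|m_n^\circ-f\|_2^2+\lambda_n\|f\|_{\cH}^2 .
\]
Since $\lambda_n\to0$ and $\cH$ is dense, it follows that
\begin{equation}\label{eq:approx}
\|f_n-m^\circ\|_2\to0 .
\end{equation}

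We compare $\hat f_a$ with $f_n$ by the operator argument of Smale and Zhou (2007), with Lemma~\ref{lem:unif} in place of independence. Let $h_n=\{Y_n^\circ-f_n(\x)\}k_{\x}$. Comparing $f_n$ with $f=0$ shows that $\|h_n\|_2\le\|Y_n^\circ\|_2=O(1)$. Let $\hat C$ be the positive semidefinite operator $f\mapsto A_a[f(\x)k_{\x}]$. The first-order conditions for $f_n$ and $\hat f_a$ are
\[
\lambda_nf_n=\E h_n,\qquad(\hat C+\lambda_n)\hat f_a=A_a[(Y-\bar Y_a)k_{\x}].
\]
They imply
\[
(\hat C+\lambda_n)(\hat f_a-f_n)=(A_ah_n-\E h_n)-\{\bar Y_a-\E Y_n(a)\}A_ak_{\x}.
\]
By Lemma~\ref{lem:unif} the right side has norm $O_P(n^{-1/2})$. Hence
\begin{equation}\label{eq:est}
\|\hat f_a-f_n\|_{\cH}=O_P\{1/(\lambda_n\sqrt n)\}=o_P(1).
\end{equation}

Now decompose
\[
\sqrt n(A_a-A_0)(\hat f_a-m_a)=\big\langle\hat f_a-f_n,\ \sqrt n(A_a-A_0)k_{\x}\big\rangle+\sqrt n(A_a-A_0)(f_n-m^\circ).
\]
The first term is $o_P(1)$ by \eqref{eq:est} and Lemma~\ref{lem:unif} applied to $k_{\x}$. The second is $o_P(1)$ by \eqref{eq:approx} and the same lemma. With \eqref{eq:local} we obtain
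\[
\sqrt n\{\tilde\mu_a-\E Y_n(a)\}=\sqrt nA_a\epsilon(a)+G_n(m_a)+o_P(1),
\]
which gives the expansion of $\tilde\tau$.

Finally, \eqref{eq:approx}, \eqref{eq:est} and Markov's inequality give $A_0(\hat f_a-m^\circ)^2\pto0$. As $A_a\le(n/n_a)A_0$ on nonnegative functions, we also have $A_a\{Y-\bar Y_a-\hat f_a-\epsilon(a)\}^2\pto0$. The triangle inequality and \eqref{eq:lln} then give $\tilde V\pto V$. \qed

\emph{Corollary~\ref{cor:S}.} The pair $(\xi_n(r),G_n(d))$ is a function of $(\mathbf X,\bm T)$. By \eqref{eq:cf}, $E_n$ is asymptotically independent of it, and part (i) gives the limit of $S$. The identity for $\sigma_w^2$ holds because $m_1-\bm\beta^\top\xin=r+d/2$ and $m_2-\bm\beta^\top\xin=r-d/2$. \qed

\subsection{Proof of Theorem~\ref{thm:da}}

The rule is unchanged by an invertible linear transformation of $\bm f$, so assume that $\E\bm f\bm f^\top=\mathbf I$. Let $\mathcal F_n$ be the history after $n$ units. Put $\bm\theta_n=\mathbf Q_n^{-1}\bm b_n$ (zero if $\mathbf Q_n$ is singular) and $e_n=\|\mathbf Q_n/n-\mathbf I\|$. Then $e_n\to0$ almost surely, and
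\[
\E[W_{n+1}\mid\mathcal F_n,\x_{n+1}]=\Psi(\bm f_{n+1}^\top\bm\theta_n),\qquad\Psi(u)=-\frac{2u}{1+u^2}.
\]

\emph{Step 1: the size of $\bm\theta_n$.} Let $H(\bm\theta)=\E[\bm f\Psi(\bm f^\top\bm\theta)]$, so that $\|H(\bm\theta)\|\le2\|\bm\theta\|$. For $\|\bm\theta\|\le2$ we have $\bm\theta^\top H(\bm\theta)\le-c\|\bm\theta\|^2$, where
\[
c=\min_{\|\bm t\|=1}\E\frac{2(\bm f^\top\bm t)^2}{1+4(\bm f^\top\bm t)^2}\in(0,1/2].
\]
Suppose that $e_n\le c/2$. The number $\bm\theta_n^\top\mathbf Q_n\bm\theta_n$ is the squared length of a projection of $(W_1,\dots,W_n)$, so it is at most $n$. Thus $\|\bm\theta_n\|\le2$. Since $\|\bm b_n/n-\bm\theta_n\|\le e_n\|\bm\theta_n\|$, we get $\bm b_n^\top H(\bm\theta_n)\le n(2e_n-c)\|\bm\theta_n\|^2\le0$. Therefore
\[
\E[\|\bm b_{n+1}\|^2\mid\mathcal F_n]\le\|\bm b_n\|^2+p+1\quad\text{on }\{e_n\le c/2\}.
\]
Let $B_N=\{e_n\le c/2\text{ for all }n\ge N\}$, so that $\Pb(B_N)\to1$. Stopping at the first $n\ge N$ with $e_n>c/2$ gives $\E[\|\bm b_n\|^2;B_N]=O(n)$. Hence $\E[\|\bm\theta_n\|^2;B_N]=O(1/n)$ for each $N$, and $\bm\theta_n\pto\bm0$.

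\emph{Step 2: linearization.} For $g\in L^2(P)$, define $R_n(g)$ by
\[
\E[W_{n+1}g(\x_{n+1})\mid\mathcal F_n]=-\frac2n\E[g\bm f]^\top\bm b_n+R_n(g).
\]
We have $|\Psi(u)+2u|\le2|u|\min(1,u^2)$. So on $B_N$, for $n\ge N$,
\[
|R_n(g)|\le2\|g\|_2\|\bm\theta_n\|\{q(\|\bm\theta_n\|)+e_n\},\qquad q(t)^2=\E[\|\bm f\|^2\min(1,t^4\|\bm f\|^4)].
\]
The term in braces is bounded on $B_N$ and tends to zero in probability. The Cauchy--Schwarz inequality gives $\E[|R_n(g)|;B_N]=o(n^{-1/2})$. Hence $\sum_{i\le n}|R_i(g)|=o_P(\sqrt n)$.

\emph{Step 3: the limit.} Let $M_i(g)=W_ig(\x_i)-\E[W_ig(\x_i)\mid\mathcal F_{i-1}]$. The function $g^\perp=g-\Pi g$ satisfies $\E[g^\perp\bm f]=\bm0$. The sum $t_n=\sum_{i\le n}W_i\Pi g(\x_i)$ equals $\E[g\bm f]^\top\bm b_n$, so
\[
t_{n+1}=(1-2/n)t_n+M_{n+1}(\Pi g)+R_n(\Pi g).
\]
Multiply by $n(n-1)$ and sum. With $w_{ni}=(i-1)(i-2)/\{(n-1)(n-2)\}\in[0,1]$, this yields
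\[
\sum_{i=1}^nW_ig(\x_i)=\sum_{i=1}^nM_i(g^\perp+w_{ni}\Pi g)+o_P(\sqrt n).
\]
Apply the martingale central limit theorem to $n^{-1/2}\big(M_i(g^\perp+w_{ni}\Pi g),\,d(\x_i)-\E d\big)$. Before scaling, these increments are dominated by identically distributed square-integrable variables, which gives the Lindeberg condition. For any integrable $\bar g\ge0$, the function $\bm\theta\mapsto\E[\bar g\,|\Psi(\bm f^\top\bm\theta)|]$ is bounded and tends to zero as $\bm\theta\to\bm0$. Hence the conditional means removed in $M_i$, and the conditional covariances of the two coordinates, are bounded and tend to zero in probability as $i\to\infty$, uniformly in $n\ge i$. Since $n^{-1}\sum_iw_{ni}^2\to1/5$, the limiting covariance matrix is
\[
\operatorname{diag}\big(\|g^\perp\|_2^2+\tfrac15\|\Pi g\|_2^2,\ \Var d\big).
\]
This proves \eqref{eq:B}. Centering $g$ and using \eqref{eq:xi} gives the limit of $(\xi_n(g),G_n(d))$. Corollary~\ref{cor:S} gives that of $S$. \qed

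\subsection{Proof of Theorem~\ref{thm:ps}}

Write $\Lambda=(R_0,R_1,C_0,C_1,C_2)$ for the imbalances on the levels of $X_1$ and $X_2$. For a stratum $s=s_1s_2$, let $D_s=\langle\Lambda,\bm\phi_s\rangle=R_{s_1}+C_{s_2}$. Put $\vartheta=2\rho-1$. A unit in stratum $s$ moves $\Lambda$ by $W\bm\phi_s$, where $W$ has mean $-\vartheta\sgn D_s$.

The \emph{full chain} $\Lambda_n$ lives on $\mathcal L=\{\Lambda\in\mathbb Z^5:R_0+R_1=C_0+C_1+C_2\}$. The \emph{reduced chain} is the case $\kappa=0$. It uses the four common strata $00,01,10,11$, with probabilities $p_s$, and lives on any one of the sets $\mathcal L_c=\{\Lambda\in\mathcal L:C_2=c\}$.

\begin{lemma}\label{lem:chain}
Each of these chains is irreducible with period two, and its return times have a finite exponential moment. On a fixed state space, the stationary laws form a tight family as the positive stratum probabilities vary and $\rho$ stays bounded away from $1/2$.
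\end{lemma}

\begin{proof}
Two states differ by an integer combination of the vectors $\bm\phi_s$ in use, and each move $\pm\bm\phi_s$ has positive probability. The parity of $R_0+R_1$ alternates. This gives irreducibility and the period.

Let $\Lambda'$ be the projection of $\Lambda$ on the span of the vectors in use. It determines the state. In this proof, write $p_s$ for the stratum probabilities of either chain. The mean increment of $\|\Lambda'\|^2$ is $2-2\vartheta\sum_sp_s|D_s|$, and $\sum_sp_s|D_s|$ is a norm of $\Lambda'$. By concavity of the square root, the mean increment of $\|\Lambda'\|$ is below a negative constant outside a finite set. The increments are bounded, so $\exp(t\|\Lambda'\|)$ satisfies the geometric drift condition for small $t>0$. This gives the exponential moments (Meyn and Tweedie, 2009, Chapter~15).

For tightness, label the strata in use as $(1),(2),\dots$ in order of decreasing probability. Let $Q_l$ project on the orthogonal complement of $\bm\phi_{(1)},\dots,\bm\phi_{(l-1)}$. The first $l-1$ strata do not move $Q_l\Lambda$. For any other stratum $s$, the number $\langle Q_l\Lambda,\bm\phi_s\rangle$ differs from $D_s$ by a linear combination of $D_{(1)},\dots,D_{(l-1)}$. There are finitely many orderings, so the coefficients are bounded by an absolute constant. The mean increment of $\|Q_l\Lambda\|^2$ is therefore at most
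\[
p_{(l)}\Big\{-2\vartheta|D_{(l)}|+K\Big(1+\vartheta\sum_{i<l}|D_{(i)}|\Big)\Big\},
\]
with $K$ absolute. If a nonnegative function has mean increment at most $g_2-g_1$ with $g_1,g_2\ge0$, then $\E_\nu g_1\le\E_\nu g_2$ under the stationary law $\nu$ (Meyn and Tweedie, 2009, Theorem~14.3.7). By induction on $l$, every $\vartheta\E_\nu|D_s|$ is bounded by an absolute constant. The $D_s$ determine $\Lambda'$, so tightness follows.
\end{proof}

Let $\nu$ now be the stationary law of the reduced chain on $\mathcal L_1$, and define
\[
v=v(\rho,p_1,p_2)=-\vartheta\,p_{11}\E_\nu\sgn D_{11}.
\]

\begin{lemma}\label{lem:drift}
For the reduced chain on $\mathcal L_1$ and any $g$, we have $N^{-1}\sum_{i\le N}W_ig(\x_i)\to vI(g)$ almost surely. There is a set $\mathcal N$ as in Theorem~\ref{thm:ps} such that, for each $\rho\notin\mathcal N$, $v\ne0$ for almost every $(p_1,p_2)$.
\end{lemma}

\begin{proof}
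By the ergodic theorem, $N^{-1}\sum_{i\le N}W_i1\{\x_i=s\}\to v_s=-\vartheta p_s\E_\nu\sgn D_s$. The chain returns to its initial state infinitely often, so the table $(v_s)$ has zero row and column sums. Thus $v_{00}=v_{11}=v$ and $v_{01}=v_{10}=-v$, which proves the first claim.

\emph{Analyticity.} The number $v$ is the mean of $\sum_iW_i1\{\x_i=11\}$ over an excursion from a fixed state, divided by the mean length of the excursion. Both means are series over finite paths. Each term is a product of factors $p_s\rho$, $p_s(1-\rho)$ or $p_s/2$, one for each step, times a coefficient bounded by the length. For any $t>0$, in a small complex neighborhood of a given parameter point, each factor has modulus at most $1+t$ times its value at that point. The exponential moment in Lemma~\ref{lem:chain} makes the series converge uniformly there. So $v$ is real analytic on $(1/2,1)\times(0,1)^2$.

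It now suffices to find one pair $(p_1,p_2)$ at which $v\ne0$ for all $\rho$ close to one. Indeed, let $\mathcal N$ be the zero set of $v(\cdot,p_1,p_2)$ for that pair. It has no accumulation point in $(1/2,1]$. For $\rho\notin\mathcal N$, the analytic function $v(\rho,\cdot,\cdot)$ is not identically zero, so its zero set is null.

\emph{A limiting case.} Take $p_1=\eta^2/(1+\eta^2)$ and $p_2=\eta/(1+\eta)$, so that
\[
p_{00}:p_{01}:p_{10}:p_{11}=1:\eta:\eta^2:\eta^3 .
\]
We show that $\E_\nu\sgn D_{11}<0$ whenever $(\rho,\eta)$ is close to $(1,0)$. By tightness, it is enough to prove this inequality for every limit $\nu_0$ of $\nu$ in total variation as $(\rho,\eta)\to(1,0)$.

On $\mathcal L_1$ use the coordinates $j=R_1$, $k=C_1$ and $u=D_{00}$. They satisfy $u\equiv j+k+1\pmod2$, and
\[
2D_{01}=u+3k-j+1,\qquad2D_{10}=u+3j-k-1,\qquad D_{11}=j+k .
\]
Stratum $00$ adds $2W$ to $u$. Stratum $01$ adds $W$ to $u$ and $k$. Stratum $10$ adds $W$ to $u$ and $j$.

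Let $P_s$ be the transition operator given stratum $s$. Stationarity says that $\sum_sp_s\E_\nu(P_sf-f)=0$ for bounded $f$. The operator $P_{00}$ fixes functions of $(j,k)$, and $P_{01}$ fixes functions of $j$. Divide by $p_{00}$, $p_{01}$ or $p_{10}$, according to the type of $f$, and pass to the limit. With $\rho=1$ in the operators, we obtain
\begin{equation}\label{eq:three}
\E_{\nu_0}(P_{00}f_1-f_1)=\E_{\nu_0}(P_{01}f_2-f_2)=\E_{\nu_0}(P_{10}f_3-f_3)=0
\end{equation}
for all bounded $f_1(j,k,u)$, $f_2(j,k)$ and $f_3(j)$. We solve these equations in turn.

Given $(j,k)$, the first equation says that $u$ is stationary for the walk that moves by $-2\sgn u$, and by $\pm2$ with equal probabilities from zero. If $u$ is odd, it is therefore uniform on $\{-1,1\}$. If it is even, it takes the values $-2,0,2$ with probabilities $\frac14,\frac12,\frac14$. For an integer $z$ with the parity of $u$, it follows that $\E[\sgn(u+z)\mid j,k]=F(z)$, where $F$ is odd and
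\[
F(0)=0,\qquad F(1)=\tfrac12,\qquad F(2)=\tfrac34,\qquad F(z)=1\ \ (z\ge3).
\]

Given $j$, the second equation says that $z=3k-j+1$ is stationary for the walk that moves by $\pm3$ with probabilities $\{1\mp F(z)\}/2$. Balancing the flows between neighbors gives its law in each residue class modulo 3:
\[
\begin{array}{c|c}
\text{values of }z&\text{probabilities}\\\hline
-3,\ 0,\ 3&(1,2,1)/4\\
-5,\ -2,\ 1,\ 4&(3,24,28,7)/62\\
-4,\ -1,\ 2,\ 5&(7,28,24,3)/62
\end{array}
\]
These laws determine
\[
e_j=\E[\sgn D_{10}\mid j]=\E[F(3j-k-1)\mid j],\qquad e_j'=\E[\sgn D_{11}\mid j]=\E[\sgn(j+k)\mid j].
\]
For example, when $j=0$ the values $k=-2,-1,0,1$ have weights $3,24,28,7$. This gives $e_0=(\frac32-14-\frac{21}4)/62$ and $e_0'=(7-27)/62$. The full result is
\[
\begin{array}{c|ccccc}
j&\le-2&-1&0&1&\ge2\\\hline
e_j&-1&-241/248&-71/248&3/4&1\\
e_j'&-1&-236/248&-80/248&3/4&1
\end{array}
\]
For $|j|\ge2$ we used $|3k-j+1|\le5$. This implies that $3j-k-1$ and $j+k$ have the sign of $j$, and that $|3j-k-1|\ge3$.

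Let $q_j$ be the marginal law of $j$ under $\nu_0$. The third equation in \eqref{eq:three} gives $q_j(1-e_j)=q_{j+1}(1+e_{j+1})$ for all $j$. Summing over $j$ gives $\sum_jq_je_j=0$. The case $j=-1$ gives $489q_{-1}=177q_0$. Also $q_0>0$, since otherwise the recursion would make every $q_j$ zero. Therefore
\[
\E_{\nu_0}\sgn D_{11}=\sum_jq_j(e_j'-e_j)=\frac{5q_{-1}-9q_0}{248}<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ps}]
Fix $(\rho,p_1,p_2)$ with $v\ne0$. Let $\nu^\kappa$ be the stationary law of the full chain, and let $J$ be the sum of $W_im(\x_i)$ over one excursion from $\bm0$. The rule is symmetric in the treatments, so $\E J=0$. Lemma~\ref{lem:chain} gives $\E J^2<\infty$. By the central limit theorem for regenerative processes,
\[
n^{-1/2}\sum_{i\le n}W_im(\x_i)\dto N(0,\sigma^2(\kappa)),\qquad\sigma^2(\kappa)=\nu^\kappa(\bm0)\,\E J^2 .
\]
The same argument for an arbitrary function gives \eqref{eq:B}. If $g$ is additive in the two factors, then $\sum_{i\le n}W_ig(\x_i)$ is linear in $\Lambda_n$ and hence is $O_P(1)$. As $r-m$ is additive, \eqref{eq:xi} gives $\xi_n(r)\dto N(0,\sigma^2(\kappa))$. Corollary~\ref{cor:S} applies with $d=0$. It gives a centered normal limit for $S$, with variance $s^2(\kappa)\ge\sigma^2(\kappa)/\Var(Y)$. Since $\Var(Y)$ is bounded in $\kappa$, it remains to bound the two factors of $\sigma^2(\kappa)$ from below.

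\emph{The factor $\nu^\kappa(\bm0)$.} By Lemma~\ref{lem:chain}, every sequence $\kappa\to0$ has a subsequence along which $\nu^\kappa$ converges to a probability law $\nu^0$. This law is invariant for the reduced transition rule. Its restriction to each $\mathcal L_c$ is thus a multiple of the stationary law there, which charges every state. Only units at the rare level move $C_2$, and they move it in either direction with probability between $1-\rho$ and $\rho$. Balancing the flows between neighboring values of $C_2$ gives
\[
\nu^\kappa(\mathcal L_c)\le\{\rho/(1-\rho)\}^{|c|}\,\nu^\kappa(\mathcal L_0).
\]
Hence $\nu^0(\mathcal L_0)>0$, and so $\nu^0(\bm0)>0$. This proves that $\liminf_{\kappa\to0}\nu^\kappa(\bm0)>0$.

\emph{The factor $\E J^2$.} Consider the following excursions. The first unit is in stratum $02$ and gets $W=1$, which moves the chain to $\bm\phi_{02}\in\mathcal L_1$. The next $N$ units are in common strata, and the chain is then again at $\bm\phi_{02}$. The last unit is in stratum $02$ and gets $W=-1$. The first and last contributions to $J$ cancel, so
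\[
\E J^2\ge\frac\rho2(1-p_1)^2\kappa^2\sum_{N\ge0}(1-\kappa)^N\,
\E^*\Big[\Big\{\sum_{i\le N}W_im(\x_i)\Big\}^2;\ \Lambda_N=\bm\phi_{02}\Big],
\]
where $\E^*$ refers to the reduced chain started at $\bm\phi_{02}$. Along even $N$, its probability of being at $\bm\phi_{02}$ tends to $2\nu(\bm\phi_{02})$. By Lemma~\ref{lem:drift}, the last expectation divided by $N^2$ then tends to $2\nu(\bm\phi_{02})v^2I(m)^2>0$. For small $\kappa$ the series is thus at least a positive multiple of $\kappa^{-3}$. Hence $\liminf_{\kappa\to0}\kappa\E J^2>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

We use a mixture over rough functions, as in Robins and Ritov (1997). Decreasing $\ell_n$ only weakens the hypothesis, so assume that $1\le\ell_n\le n^{1/4}$. Fix $\delta$, and let $n$ be so large that $|\delta|\le\ell_n$. Divide $[0,1]$ into $n^3$ equal cells. Let $\chi$ be a function that is constant on each cell, with values $\pm1$.

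Define a procedure by drawing one fair sign $\zeta$ and then, given $\zeta$ and $\mathbf X$, independent signs $W_i$ with means $\zeta\ell_n\chi(\x_i)/\sqrt n$. With $U$ uniform and independent of $\x$, define
\[
Y_n(1)=Y_n(2)=1\big\{U\le\tfrac12(1+\delta\chi(\x)/\ell_n)\big\}.
\]
Let $\chi=\chi_n$ vary arbitrarily with $n$. The outcomes converge in $L^2$ to $1\{U\le1/2\}$. The procedure satisfies $\Pb(T_i=1\mid\mathbf X)=1/2$. Since the units are independent given $\zeta$,
\[
\E\Big\{n^{-1/2}\sum_iW_ig(\x_i)\Big\}^2\le(1+\ell_n^2)\|g\|_2^2 .
\]
Taking $g=1$ gives $n_1/n\pto1/2$, and \eqref{eq:xi} then gives $\xi_n(g)=O_P(\ell_n)$. The hypothesis therefore applies to every sequence $\chi_n$. Writing $\E^\chi$ for the corresponding expectation, we get $\limsup_n\max_\chi\E^\chi\psi_n\le\alpha$.

Now choose the signs of $\chi$ independently and uniformly. With probability at least $1-1/n$, the $\x_i$ lie in distinct cells. On this event, given $\mathbf X$ and $\zeta$, the pairs $(W_i,2Y_i-1)$ are independent, and each equals $(w,y)\in\{-1,1\}^2$ with probability
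\[
\frac12\sum_{c=\pm1}\frac{1+w\zeta c\,\ell_n/\sqrt n}2\cdot\frac{1+yc\,\delta/\ell_n}2=\frac14\Big(1+\frac{wy\,\zeta\delta}{\sqrt n}\Big).
\]
This is their law under $\E_{\zeta\delta}$. Hence
\[
\tfrac12(\E_\delta\psi_n+\E_{-\delta}\psi_n)\le\max_\chi\E^\chi\psi_n+1/n,
\]
and the theorem follows. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Atkinson, A. C. (1982). Optimum biased coin designs for sequential clinical trials with prognostic factors. \emph{Biometrika}, 69, 61--67.

Bai, Y., Liu, J., Shaikh, A. M., and Tabord-Meehan, M. (2023). On the efficiency of highly stratified experiments. arXiv:2307.15181.

Bannick, M. S., Shao, J., Liu, J., Du, Y., Yi, Y., and Ye, T. (2025). A general form of covariate adjustment in clinical trials under covariate-adaptive randomization. \emph{Biometrika}, 112.

Fang, H. and Ma, W. (2026). A general (non-Markovian) framework for covariate adaptive randomization: achieving balance while eliminating the shift. arXiv:2602.22648.

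Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. \emph{Econometrica}, 66, 315--331.

Harshaw, C., S\"avje, F., Spielman, D. A., and Zhang, P. (2024). Balancing covariates in randomized experiments with the Gram--Schmidt walk design. \emph{J. Amer. Statist. Assoc.}, 119, 2934--2946.

Li, X., Ding, P., and Rubin, D. B. (2018). Asymptotic theory of rerandomization in treatment-control experiments. \emph{Proc. Natl. Acad. Sci.}, 115, 9157--9162.

Li, Y., Ma, W., Qin, Y., and Hu, F. (2020). Testing for treatment effect in covariate-adaptive randomized clinical trials with generalized linear models and omitted covariates. arXiv:2009.04136.

Liu, X., Hu, F., and Ma, W. (2025). The properties of covariate-adaptive randomization procedures with possibly unequal allocation ratio. \emph{Ann. Appl. Statist.}, 19, 907--925.

Ma, W., Li, P., Zhang, L.-X., and Hu, F. (2024). A new and unified family of covariate adaptive randomization procedures and their properties. \emph{J. Amer. Statist. Assoc.}, 119, 151--162.

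Ma, W., Qin, Y., Li, Y., and Hu, F. (2020). Statistical inference for covariate-adaptive randomization procedures. \emph{J. Amer. Statist. Assoc.}, 115, 1488--1497. arXiv:1807.09678.

Meyn, S. P. and Tweedie, R. L. (2009). \emph{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge University Press.

Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve covariate balance in experiments. \emph{Ann. Statist.}, 40, 1263--1282.

Pocock, S. J. and Simon, R. (1975). Sequential treatment assignment with balancing for prognostic factors in the controlled clinical trial. \emph{Biometrics}, 31, 103--115.

Qin, Y., Li, Y., Ma, W., and Hu, F. (2016). Pairwise sequential randomization and its properties. arXiv:1611.02802.

Rafi, A. (2023). Efficient semiparametric estimation of average treatment effects under covariate adaptive randomization. Preprint.

Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. \emph{Stat. Med.}, 16, 285--319.

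Seya, N., Taguri, M., Togo, O., and Kamatani, K. (2026). Covariate-adaptive randomization using historical data and bootstrap-based inference. arXiv:2610.26254.

Smale, S. and Zhou, D.-X. (2007). Learning theory estimates via integral operators and their approximations. \emph{Constr. Approx.}, 26, 153--172.

Smith, R. L. (1984). Sequential treatment allocation using biased coin designs. \emph{J. Roy. Statist. Soc. B}, 46, 519--543.

Steinwart, I. and Christmann, A. (2008). \emph{Support Vector Machines}. Springer.

Tao, Y. and Zhang, L.-X. (2026). An improved minimization method: eliminating shift and variance inflation while maintaining marginal balance. arXiv:2611.08378.

Tsiatis, A. A., Davidian, M., Zhang, M., and Lu, X. (2008). Covariate adjustment for two-sample treatment comparisons in randomized clinical trials: a principled yet flexible approach. \emph{Stat. Med.}, 27, 4658--4677.

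Wang, B. and Li, F. (2024). Asymptotic inference with flexible covariate adjustment under rerandomization and stratified rerandomization. arXiv:2406.02834.

Ye, T., Shao, J., Yi, Y., and Zhao, Q. (2023). Toward better practice of covariate adjustment in analyzing randomized clinical trials. \emph{J. Amer. Statist. Assoc.}, 118, 2370--2382.

Ye, T., Yi, Y., and Shao, J. (2022). Inference on the average treatment effect under minimization and other covariate-adaptive randomization methods. \emph{Biometrika}, 109, 33--47.

Zhang, L.-X. (2023). Asymptotic properties of multi-treatment covariate adaptive randomization procedures for balancing observed and unobserved covariates. arXiv:2305.13842 (revised 2026).

Zhang, L.-X. (2026). Covariate-adaptive randomization in clinical trials without inflated variances. arXiv:2602.10760.

Zhao, Z. and Hu, F. (2026). Discretization in covariate-adaptive randomization: gains and losses. arXiv:2609.11012.

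Zhao, Z., Song, Y., Jiang, W., and Tu, D. (2024). Consistent covariances estimation for stratum imbalances under minimization method for covariate-adaptive randomization. \emph{Scand. J. Statist.}, 51, 861--890.

\endgroup
\end{document}
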